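\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\cO{\mathcal O}
\def\cI{\mathcal I}
\def\cN{\mathcal N}
\def\cD{\mathcal D}
\def\cM{\mathcal M}
\def\cS{\mathcal S}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Specan}{Specan}

\begin{document}

\title{On the Chern classes of arbitrary singular intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Milnor classes, Fulton classes, Fulton-Johnson classes, Schwartz-MacPherson classes, analytic spread, Whitney stratifications.}
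\subjclass{Primary 14C17; Secondary 14B05, 32S15, 32S60}

\begin{abstract}
Callejas-Bedregal, Morgado and Seade gave product formulas for the Schwartz-MacPherson, Fulton-Johnson and Milnor classes of a transversal intersection of local complete intersections. We study these formulas for arbitrary closed subspaces $X_1,\ldots,X_r$ of a complex manifold. For the Fulton class we obtain a formula with no hypothesis, whose correction term has a positive leading part. It follows that in a compact K\"ahler manifold the product formula holds if and only if the analytic spreads of the $X_i$ add up at every point of the intersection. For Whitney transversal subspaces, the same condition is necessary and sufficient for the formula for the Milnor class. Whitney transversality alone is not enough, even for reduced surfaces in a fourfold. As applications we get sharp conditions under which it is enough, a Kleiman-Bertini type theorem, and a numerical criterion.
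\end{abstract}

\maketitle

\section*{Introduction}

The total Chern class of a complex manifold extends in several ways to a closed, possibly singular, complex subspace $X$ of a complex manifold $M$. The Schwartz-MacPherson class $c^{SM}(X)$ depends only on the underlying analytic set. The Fulton class $c^F(X)$ and the Fulton-Johnson class $c^{FJ}(X)$ depend on the ideal of $X$, through the normal cone and the conormal sheaf respectively. For a local complete intersection the last two are both equal to the Chern class of the virtual tangent bundle. All three lie in the even Borel-Moore homology $H_*(X)$. The total Milnor class is
\begin{equation}\label{milnor}
\cM(X):=(-1)^{\dim X}\big(c^{F}(X)-c^{SM}(X)\big).
\end{equation}

Callejas-Bedregal, Morgado and Seade \cite[Theorem 1]{CMS} expressed these classes for $X=X_1\cap\ldots\cap X_r$ in terms of the classes of the $X_i$. They assume that $M$ is compact, that each $X_i$ is the zero scheme of a regular section of a vector bundle, and that the $X_i$ have transversal Whitney stratifications. For $c^{SM}$, Sch\"urmann \cite{Sch3} proved the formula for arbitrary subspaces, under a weaker micro-local transversality condition. Less is known about the other classes once the $X_i$ are not local complete intersections. Aluffi and Faber \cite[Theorems III and IV]{AF} proved the formula for $c^F$ when two subschemes are splayed, that is, locally defined in disjoint sets of coordinates, and when one of them is a general very ample divisor. The splayed case for $c^{FJ}$ is announced in \cite{Sch3}.

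Here we find the exact condition for $c^F$. For $x\in X$ let $\ell_x(X)$ be the dimension of the fibre over $x$ of the normal cone of $X$ in $M$. This is the \emph{analytic spread} of the ideal of $X$ at $x$. For a local complete intersection it is the codimension. Our main result is:

\begin{Thm}\label{thm1}
Let $M$ be an $n$-dimensional complex manifold. Let $X_1,\ldots,X_r$ be arbitrary closed complex subspaces of $M$, with Whitney stratifications $\cS_1,\ldots,\cS_r$, and let $X=X_1\cap\ldots\cap X_r$ be defined by the sum of their ideals. Consider the conditions
\begin{itemize}
\item[(T)] the diagonal of $M^r$ is transversal to $S_1\times\ldots\times S_r$ for all $S_i\in\cS_i$;
\item[(A)] $\ell_x(X)=\ell_x(X_1)+\ldots+\ell_x(X_r)$ for all $x\in X$;
\end{itemize}
and the following formulas in $H_*(X)$:
\begin{itemize}
\item[(i)] $c^{SM}(X)=c(TM|_X)^{1-r}\cap\big(c^{SM}(X_1)\cdots c^{SM}(X_r)\big)$;
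\item[(ii)] $c^{F}(X)=c(TM|_X)^{1-r}\cap\big(c^{F}(X_1)\cdots c^{F}(X_r)\big)$;
\item[(iii)] $\cM(X)=(-1)^{\dim X}c(TM|_X)^{1-r}\cap\big(\prod_i c^{F}(X_i)-\prod_i c^{SM}(X_i)\big)$.
\end{itemize}
Then {\rm (T)} implies {\rm (i)}, {\rm (A)} implies {\rm (ii)}, and the two together imply {\rm (iii)}. If $M$ is compact K\"ahler, then moreover:
\begin{itemize}
\item[(a)] {\rm (ii)} holds if and only if {\rm (A)} holds;
\item[(b)] assuming {\rm (T)}, {\rm (iii)} holds if and only if {\rm (A)} holds;
\item[(c)] {\rm (i)} holds for every tuple $(\overline S_1,\ldots,\overline S_r)$ of closures of strata if and only if {\rm (T)} holds.
\end{itemize}
These three equivalences remain true if the formulas are read in $H_*(M)$.
\end{Thm}

The implication from (T) to (i) is Sch\"urmann's. The statements about (A) come from a formula that needs no hypothesis.

\begin{Thm}\label{thm2}
Let $M$ be any complex manifold, and let the $X_i$ and $X$ be as above. The closure $\Sigma$ of the set of points where {\rm (A)} fails is analytic, and there is a canonical class $\cD\in H_*(\Sigma)$ such that
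$$c^{F}(X)=c(TM|_X)^{1-r}\cap\big(c^{F}(X_1)\cdots c^{F}(X_r)\big)+c(TM|_X)\cap\cD .$$
The part of $\cD$ of dimension $\dim\Sigma$ is $\sum m_Y[Y]$, where $Y$ runs over the components of $\Sigma$ of that dimension and every $m_Y$ is a positive integer.
\end{Thm}

It is natural to hope that (T) alone gives all three formulas, as it does in \cite{CMS}. This is true for suitable stratifications and false in general. We call $\cS_i$ \emph{adapted} if $\ell_x(X_i)\le\codim_M S$ whenever $x\in S\in\cS_i$. \emph{Strongly adapted} stratifications satisfy two further dimension conditions, given in Definition \ref{adapted}.

\begin{Thm}\label{thm3}
\begin{itemize}
\item[(a)] Every closed subspace of $M$ has a strongly adapted Whitney stratification. Every Whitney stratification of a local complete intersection is strongly adapted.
\item[(b)] If the $\cS_i$ are adapted, then {\rm (T)} implies {\rm (A)}, and hence {\rm (i)--(iii)}. If they are strongly adapted, then {\rm (T)} also implies {\rm (ii)} and {\rm (iii)} with $c^{FJ}$ in place of $c^F$, both there and in \eqref{milnor}.
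\item[(c)] There are a reduced surface and a smooth hypersurface in $\PP^3\times\PP^1$ which satisfy {\rm (T)} and for which {\rm (ii)} and {\rm (iii)} fail, both for $c^F$ and for $c^{FJ}$.
\end{itemize}
\end{Thm}

In particular, parts (a) and (b) contain \cite[Theorem 1]{CMS}.

As in \cite{CMS,Sch3}, we first prove Verdier-Riemann-Roch type formulas (Section \ref{sec1}) and then apply them to the diagonal (Section \ref{sec2}). The main step is Theorem \ref{segre}, which compares the Segre class of a subspace with that of its trace on a submanifold of any codimension, allowing excess intersection. Its proof uses a familiar idea from equisingularity theory: a fibre of a blow-up is too large exactly when a certain polar variety is non-empty. The closest results of this kind are local statements about multiplicities. They are Teissier's principle of specialization of integral dependence \cite{Te}, its extension to Segre numbers by Gaffney and Gassler \cite{GG}, and its refinement for hypersurface sections by Cid-Ruiz and Cutkosky \cite{CC}.

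Section \ref{sec3} contains three applications.

\vspace{0.2cm}\noindent
{\bf i)} Condition (T) suffices for (i)--(iii) if each $X_i$ is reduced of pure codimension $d_i$ and locally defined by $d_i+1$ equations, or normal and locally defined by $d_i+2$ equations (Corollary \ref{few}). Both bounds are sharp.

\vspace{0.2cm}\noindent
{\bf ii)} Condition (A) includes splayedness and holds for general translates (Corollary \ref{bertini}). For the Fulton class, this gives a result of the kind asked for in \cite{AF}, after Theorem IV.

\vspace{0.2cm}\noindent
{\bf iii)} In a projective manifold with globally generated tangent bundle, (ii) is equivalent to equality in one numerical inequality (Corollary \ref{number}).

\section{Chern classes and restriction to a submanifold}\label{sec1}

Throughout this section $W$ is a complex manifold of dimension $w$, and $\iota:V\to W$ is a closed submanifold of dimension $n$ and codimension $c$, with normal bundle $N$. We let $Z\subset W$ be a closed complex subspace with ideal $\cI$. We set $X=Z\cap V$, with ideal $\cI\cO_V$, and regard it as a subspace of $V$.

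\subsection{Homology and Gysin maps}
We write $H_k$ for integral Borel-Moore homology in degree $2k$. Whitney stratifications are locally finite, their strata $S$ are connected complex submanifolds, and $\overline S$ and $\overline S\setminus S$ are analytic sets and unions of strata. We put $\dim\emptyset=-\infty$.

For a complex space $T$ over $W$ set $T_V=T\times_WV$. The cap product with the pull-back of the Thom class of $V$ is the refined Gysin map $\iota^!:H_k(T)\to H_{k-c}(T_V)$. We use the following standard facts (cf. \cite[Proposition 7.1 and Chapter 19]{Ful}).

\begin{remark}\label{gysin}
\begin{enumerate}
\item The map $\iota^!$ commutes with proper direct images, with restriction to open sets, and with cap products by even cohomology classes, with or without supports.
\item If $T$ is pure-dimensional, every component of $T_V$ has codimension at most $c$ in $T$. If they all have codimension $c$, then $\iota^![T]$ is a combination of them with positive coefficients. If moreover $T$ is Cohen-Macaulay at a general point of a component, its coefficient is its multiplicity in the space $T_V$.
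\item In a compact K\"ahler manifold, a non-zero analytic cycle whose coefficients have the same sign is not homologous to zero, since it has non-zero volume.
\end{enumerate}
\end{remark}

\subsection{Chern classes for arbitrary subspaces}
The Segre class of a cone $C$ over $Z$ is
$$s(C)=\sum_{j\ge0}p_*\big(\xi^j\cap[\PP(C\oplus1)]\big)\in H_*(Z).$$
Here $p:\PP(C\oplus 1)\to Z$ is the projective completion, $\xi=c_1(\cO(1))$, and the fundamental cycle is the sum of all the irreducible components with their multiplicities. We need the two cones
$$C_ZW=\Specan\bigoplus_{k\ge0}\cI^k/\cI^{k+1},\qquad \cN_ZW=\Specan\Sym(\cI/\cI^2).$$
Put $s(Z,W)=s(C_ZW)$. Then (see \cite[Example 4.2.6]{Ful} and \cite{FJ})
$$c^F(Z)=c(TW|_Z)\cap s(Z,W),\qquad c^{FJ}(Z)=c(TW|_Z)\cap s(\cN_ZW).$$
The cone $C_ZW$ has pure dimension $w$. Hence $\{x:\ell_x(Z)\ge k\}$ is an analytic set of codimension at least $k$ in $W$. The number $\ell_x(Z)$ is at most $w$, and at most the number of generators of $\cI_x$.

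Finally, $c^{SM}(Z)=c_*(1_Z)$, where $c_*$ is MacPherson's transformation on constructible functions \cite{Mac}.

\subsection{Restriction of Segre classes}

\begin{theorem}\label{segre}
The closure $\Sigma$ of $\{x\in X:\ell_x(Z)\ne\ell_x(X)\}$ is analytic, and it is empty if and only if $\dim (C_ZW)_V\le n$. There is a canonical class $\cD\in H_*(\Sigma)$ with
$$s(X,V)=\iota^!s(Z,W)+\cD\quad\text{in }H_*(X).$$
Every component $Y$ of $\Sigma$ of maximal dimension occurs in $\cD$ with a coefficient $m_Y>0$.
\end{theorem}

\begin{proof}
Let $B$ be the blow-up of $W\times\C$ along $Z\times\{0\}$. It has pure dimension $w+1$. Its exceptional divisor is $E=\PP(C_ZW\oplus1)$, and $\xi=c_1(\cO(-E))$. The strict transform $B'\subset B$ of $V\times\C$ is the blow-up of $V\times\C$ along $X\times\{0\}$, with exceptional divisor $E'=E\cap B'=\PP(C_XV\oplus1)$. The fibres $E_x$ and $E'_x$ over $x\in X$ have dimensions $\ell_x(Z)$ and $\ell_x(X)$.

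\vspace{0.2cm}\noindent\emph{Step 1: the set $\Sigma$.}
Let $F$ be the union of the irreducible components of $E_V$ of dimension greater than $n$. As sets, $B_V=B'\cup E_V$, and every component of $B_V$ has dimension at least $n+1$. Therefore
\begin{equation}\label{split}
B_V=B'\cup F .
\end{equation}
The set $p(F)$ is analytic because $p$ is proper. For $x\notin p(F)$, equation \eqref{split} gives $E_x=E'_x$ as sets, so $\ell_x(Z)=\ell_x(X)$.

Now let $Y$ be a component of $p(F)$, of codimension $k$ in $V$. Some component of $F$ maps onto $Y$, whereas $\dim E'=n$. Hence
\begin{equation}\label{jump}
\ell_y(Z)\ge k+1\quad\text{and}\quad \ell_y(X)\le k\qquad\text{for general }y\in Y.
\end{equation}
Thus $\Sigma=p(F)$, which proves the first assertion.

\vspace{0.2cm}\noindent\emph{Step 2: the formula.}
The space $B_V\setminus F$ is open in $B'$. It has pure dimension $n+1$, and none of its components lies in $E$. The class $\iota^![B]-[B']\in H_{n+1}(B_V)$ vanishes away from $E$, since $\iota^![W\times\C]=[V\times\C]$. So it vanishes on $B_V\setminus F$. This space has no Borel-Moore homology in degree $2n+3$. By the exact sequence of the pair $(B_V,F)$, there is a unique $R\in H_{n+1}(F)$ with
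\begin{equation}\label{R}
\iota^![B]=[B']+R .
\end{equation}
Cap \eqref{R} with the class of the Cartier divisor $E$ in $H^2(B,B\setminus E)$. This class restricts to $-\xi$ on $F$, so
$$\iota^![E]=[E']-\xi\cap R\quad\text{in }H_n(E_V).$$
Now cap with $\sum_{j\ge0}\xi^j$ and push forward to $X$. We get the formula of the theorem, with
\begin{equation}\label{D}
\cD:=\sum_{j\ge1}p_*(\xi^j\cap R)\in H_*(\Sigma).
\end{equation}

\vspace{0.2cm}\noindent\emph{Step 3: positivity.}
Let $Y$ be a component of $\Sigma$ of maximal dimension $n-k$. We must find the coefficient of $[Y]$ in $p_*(\xi^{k+1}\cap R)$. Choose a smooth point $y$ of $\Sigma$ which lies on $Y$ and satisfies \eqref{jump}. The construction of $R$ commutes with restriction to open subsets of $W$, so we may shrink $W$ around $y$. We assume that $\Sigma=Y$ is smooth and that $\cI$ is generated by $g_1,\ldots,g_a$. If $u$ is the coordinate of $\C$, then $(g_1:\ldots:g_a:u)$ embeds $B$ in $W\times\C\times\PP^a$, and $\xi$ is the pull-back of the hyperplane class.

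Choose $k+1$ general hyperplanes of $\PP^a$ one after another. We require that none of them contain a component of the intersection of the preceding ones with $B$, with $E$ or with $E'_y$. These are countably many conditions. Let $\Lambda$ be the intersection of the hyperplanes and let $\Gamma\subset B$ be its inverse image. Then $\Gamma$ has pure dimension $w-k$, and $\Gamma\setminus E$ is dense in $\Gamma$. By \eqref{jump},
\begin{equation}\label{meets}
\Gamma\cap E_y\ne\emptyset,\qquad \Gamma\cap E'_y=\emptyset .
\end{equation}

We can choose equations of $\Lambda$ which correspond to functions $u-f_0,f_1,\ldots,f_k$, where the $f_j$ are linear combinations of the $g_i$. Then $\Gamma\setminus E$ is the graph of $f_0$ over $\{f_1=\ldots=f_k=0\}\setminus Z$. In particular $u=f_0$ on $\Gamma$, so the projection $\pi:\Gamma\to W$ is proper. Its image is the polar variety
$$P=\overline{\{f_1=\ldots=f_k=0\}\setminus Z},$$
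of pure dimension $w-k$. Let $\tau$ be the pull-back to $B$ of the Thom class of $\Lambda$. By Remark \ref{gysin}(2), applied to $\Lambda\subset\PP^a$, the cycle $[P]:=\pi_*(\tau\cap[B])$ contains every component of $P$ with a positive coefficient.

By \eqref{meets}, the point $y$ lies in $P$ but not in the closed set $\pi(\Gamma\cap B')$. Shrink $W$ so that $\Gamma\cap B'=\emptyset$ and $Y$ is connected. Then $\Gamma_V\subset F$ by \eqref{split}, and so $y\in P\cap V\subset Y$. But $P\cap V$ has dimension at least $n-k$ at $y$. Hence $P\cap V=Y$, and this intersection is proper. So $\iota^![P]=m_Y[Y]$ with $m_Y>0$. On the other hand, \eqref{R} gives
$$\iota^![P]=\pi_*\big(\tau\cap\iota^![B]\big)=p_*(\tau\cap R)=p_*(\xi^{k+1}\cap R)\quad\text{in }H_{n-k}(Y).$$
This completes the proof.
\end{proof}

\begin{remark}\label{polar}
The proof identifies $m_Y$. It is the intersection multiplicity along $Y$ of $V$ with the polar variety of $\cI$ of codimension $k=\codim_VY$, taken at a general point of $Y$.
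\end{remark}

\subsection{Adapted stratifications and Fulton-Johnson classes}
For an irreducible component $G$ of $\cN_ZW$, let $G^\flat\subset G$ be the set of points at which $\cN_ZW$ is not Cohen-Macaulay. We denote the fibres over $x\in Z$ by $G_x$ and $G^\flat_x$.

\begin{definition}\label{adapted}
A Whitney stratification of $Z$ is \emph{adapted} if, for every stratum $S$ and every $x\in S$,
\begin{enumerate}
\item[(1)] $\ell_x(Z)\le w-\dim S$.
\end{enumerate}
It is \emph{strongly adapted} if in addition
\begin{enumerate}
\item[(2)] $\dep\cO_{Z,x}\ge\dim S$;
\item[(3)] $\dim G_x\le\dim G-\dim S$ and $\dim G^\flat_x<\dim G-\dim S$, for every component $G$ of $\cN_ZW$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{exist}
Every $Z$ has a strongly adapted Whitney stratification. If $Z$ is a local complete intersection, all its Whitney stratifications are strongly adapted.
\end{lemma}

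\begin{proof}
In any complex space, the points where the depth is at most $k$ form an analytic set of dimension at most $k$ \cite{Sche}. It follows that $G^\flat$ is a closed subcone of $G$ of smaller dimension. Consider the sets of points $x\in Z$ defined by
$$\ell_x(Z)\ge k,\qquad \dep\cO_{Z,x}\le k,\qquad \dim G_x\ge k,\qquad \dim G_x^\flat\ge k .$$
As $k\ge0$ and $G$ vary, they form a locally finite family of analytic sets, because projective completions of cones are proper over $Z$. Their dimensions are at most $w-k$, $k$, $\dim G-k$ and $\dim G-k-1$ respectively. So any Whitney stratification for which they are unions of strata is strongly adapted.

If $Z$ is a local complete intersection, then $Z$ is Cohen-Macaulay and $\cN_ZW=C_ZW$ is a vector bundle of rank $\codim Z$. Each $G^\flat$ is empty, and the remaining conditions say that $\dim S\le\dim_xZ$.
\end{proof}

\begin{proposition}\label{FJ}
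Let $V$ be transversal to the strata of a Whitney stratification of $Z$. If the stratification is adapted, then $\Sigma=\emptyset$. If it is strongly adapted, then $\iota^!s(\cN_ZW)=s(\cN_XV)$.
\end{proposition}

\begin{proof}
For each stratum $S$ we have $\dim(S\cap V)\le\dim S-c$. So condition (1) gives $\dim(C_ZW)_V\le n$, and $\Sigma=\emptyset$ by Theorem \ref{segre}.

Assume now (2) and (3). Take locally a finite free resolution of $\cO_Z$ over $\cO_W$. Its $k$-th differential drops rank exactly where $\cO_Z$ has projective dimension at least $k$. By (2) and the Auslander-Buchsbaum formula, this set lies in the union of the strata of codimension at least $k$ in $W$. Hence it meets $V$ in codimension at least $k$. By the Buchsbaum-Eisenbud acyclicity criterion \cite[\S1.4]{BH}, the resolution stays acyclic on $V$. Thus $\cI\otimes\cO_V=\cI\cO_V$. So the conormal sheaf of $X$ in $V$ is the restriction of $\cI/\cI^2$, and
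$$\cN_XV=(\cN_ZW)_V$$
as complex spaces.

Let $G$ be a component of $\cN_ZW$. By (3), $G_V$ has pure dimension $\dim G-c$ and $(G^\flat)_V$ has smaller dimension. So near a general point of any component $G'$ of $G_V$, the space $\cN_ZW$ is Cohen-Macaulay, and in particular pure-dimensional. Hence $G'$ is a component of $\cN_XV$. By Remark \ref{gysin}(2), its coefficient in $\iota^![\cN_ZW]$ is its multiplicity in $\cN_XV$. Every component of $\cN_XV$ arises in this way. Since $\PP(G\oplus1)_V$ is the closure of $G_V$, we get
$$\iota^![\PP(\cN_ZW\oplus1)]=[\PP(\cN_XV\oplus1)].$$
Now cap with $\sum\xi^j$ and push forward.
\end{proof}

\subsection{Restriction of Schwartz-MacPherson classes}
Take local coordinates $(x,y)\in\C^n\times\C^c$ on $W$ with $V=\{y=0\}$. The deformation to the normal bundle has coordinates $(x,v,t)$ and maps to $W$ by $q(x,v,t)=(x,tv)$. Its fibre $\{t=0\}$ is $N$. The Verdier specialization of a constructible function $\alpha$ on $W$ is the function $\mathrm{Sp}(\alpha)=\psi_t(\alpha\circ q)$ on $N$, where $\psi_t$ denotes nearby cycles. Put
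$$\Phi(\alpha)(x,v)=\mathrm{Sp}(\alpha)(x,v)-\alpha(x,0).$$

\begin{remark}\label{known}
We use three known results.
\begin{enumerate}
\item If $V$ is transversal to a Whitney stratification of $Z$, then $\iota^!c^{SM}(Z)=c(N)\cap c^{SM}(X)$ in $H_*(X)$ \cite[Corollary 2.7]{Sch3}.
\item If $W$ is compact, then for every $\alpha$
$$\iota^!c_*(\alpha)-c(N)\cap c_*(\alpha|_V)=0^*c_*(\Phi(\alpha))\quad\text{in }H_*(V),$$
where $0^*$ is the inverse of the pull-back $H_*(V)\to H_{*+c}(N)$ \cite[Theorem 0.1]{Sch1}. This is a consequence of Verdier's specialization theorem for $c_*$.
\item Given a Whitney stratification for which a function is constructible and $\{t=0\}$ is a union of strata, the formation of its nearby cycles commutes with restriction to a submanifold transversal to the strata \cite[\S4.3]{Sch2}.
\end{enumerate}
\end{remark}

The next result is a converse to (1). The last part of its proof is the usual computation of the leading Milnor class by transversal Milnor numbers (cf. \cite{BLSS}).

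\begin{theorem}\label{SM}
Let $W$ be compact K\"ahler, and fix a Whitney stratification of $Z$. Suppose that
$$\iota^!c^{SM}(\overline S)=c(N)\cap c^{SM}(\overline S\cap V)\quad\text{in }H_*(V)$$
for every stratum $S$. Then $V$ is transversal to all the strata.
\end{theorem}

\begin{proof}
Suppose not. Let $S$ be a stratum of least dimension among those not transversal to $V$, and let $K\subset S\cap V$ be the set where transversality fails. By Whitney's condition (a), a limit point of $K$ in $\overline S\setminus S$ would be a point where $V$ is not transversal to a smaller stratum. So $K$ is closed in $V$. It is therefore a non-empty compact analytic set, near which $\overline S=S$ is smooth. Put
$$d=\dim K,\qquad e=\dim S-c,\qquad \Phi=\Phi(1_{\overline S}).$$

The function $\Phi$ vanishes outside $N|_K$. This is clear over $V\setminus\overline S$. If $x\in(\overline S\cap V)\setminus K$, then $q|_{\{t=0\}}$ is transversal to the strata of $\overline S$ near $(x,v,0)$. So these strata pull back to a Whitney stratification near that point, and $t$ is a submersion on each stratum. By Thom's isotopy lemma, $\Phi(x,v)=0$.

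It follows that the part of dimension $d$ of $0^*c_*(\Phi)$ is $\sum\varphi_Y[Y]$. Here $Y$ runs over the $d$-dimensional components of $K$, and $\varphi_Y$ is the general value of $\Phi$ on $N|_Y$. We show that the $\varphi_Y$ are non-zero and have the same sign. By Remarks \ref{gysin}(3) and \ref{known}(2), this contradicts the hypothesis.

Suppose first that $d>e$. The function $\mathrm{Sp}(1_{\overline S})$ is supported on the normal cone of $\overline S\cap V$ in $\overline S$. This cone has dimension $e+c<\dim N|_Y$. So $\varphi_Y=-1$ for all $Y$.

Suppose now that $d\le e$. Then $S\cap V$ has pure dimension $e$ and is smooth away from $K$. Take a Whitney stratification of the deformation space compatible with $q^{-1}(\overline S)$, $N$ and $N|_Y$. Choose a general point $x\in Y$. Then $K$ is smooth at $x$, the pair $((S\cap V)\setminus K,Y)$ satisfies condition (a) at $x$, and the fibre $N_x$ meets the open stratum of $N|_Y$.

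Let $\rho:(V,x)\to(\C^d,0)$ restrict to a coordinate system on $Y$, and extend it to $W$ independently of $y$. Then $S'=S\cap\{\rho=0\}$ is smooth at $x$. By condition (a), the map $y:S'\to\C^c$ is a submersion at all points of its zero fibre near $x$, other than $x$. It is not a submersion at $x$, because $x\in K$. So it defines a singular isolated complete intersection germ of dimension $e-d$. Its Milnor fibre has Euler characteristic $1+(-1)^{e-d}\mu_Y$ with $\mu_Y\ge1$ (see \cite{Loo}; for $e=d$ the number $1+\mu_Y$ is the multiplicity).

Choose $v\in N_x$ in the open stratum and outside the tangent cone of the discriminant of this germ. Restrict to the transversal slice on which $\rho=0$ and $v$ is constant. By Remark \ref{known}(3), $\mathrm{Sp}(1_{\overline S})(x,v)$ is the Euler characteristic of the local fibre of $y|_{S'}$ over $tv$, for small $t\ne0$. This is the Milnor fibre. Hence $\varphi_Y=(-1)^{e-d}\mu_Y$ for all $Y$.
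\end{proof}

\section{Product formulas for intersections}\label{sec2}

Let $M$, the $X_i$ and $X$ be as in Theorem \ref{thm1}. We apply Section \ref{sec1} to the diagonal embedding $\Delta:M\to W=M^r$ and to $Z=X_1\times\ldots\times X_r$. Then $\Delta^{-1}(Z)=X$ and $N\cong TM^{\oplus(r-1)}$. For $\alpha_i\in H_*(X_i)$, the refined product is
$$\alpha_1\cdots\alpha_r=\Delta^!(\alpha_1\times\ldots\times\alpha_r)\in H_*(X).$$

\begin{lemma}\label{product}
For $x=(x_1,\ldots,x_r)\in Z$ we have $\ell_x(Z)=\sum\ell_{x_i}(X_i)$. Moreover,
\begin{align*}
s(Z,W)&=s(X_1,M)\times\ldots\times s(X_r,M),\\
s(\cN_ZW)&=s(\cN_{X_1}M)\times\ldots\times s(\cN_{X_r}M).
\end{align*}
If the $\cS_i$ are adapted, or strongly adapted, then so is the product stratification of $Z$.
\end{lemma}

\begin{proof}
The ideal of $Z$ is a sum of ideals in disjoint sets of variables. So $C_ZW=\prod C_{X_i}M$ and $\cN_ZW=\prod\cN_{X_i}M$, which gives the first assertion.

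The components of a product are the products of components, and their multiplicities multiply. So for the Segre classes it is enough to consider reduced irreducible cones. The Segre class of such a cone is the Segre class of its vertex section in it. Segre classes of subspaces commute with cross products \cite[Example 4.2.5]{Ful}, as one sees by blowing up to reduce to Cartier divisors.

The last assertion holds because depths and fibre dimensions add in a product, and a product of Cohen-Macaulay germs is Cohen-Macaulay.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{product}, the sets called $\Sigma$ in Theorems \ref{thm2} and \ref{segre} coincide, and Theorem \ref{segre} reads
\begin{equation}\label{segreprod}
s(X,M)=s(X_1,M)\cdots s(X_r,M)+\cD .
\end{equation}
By Remark \ref{gysin}(1),
\begin{equation}\label{twist}
c^F(X_1)\cdots c^F(X_r)=c(TM|_X)^r\cap\big(s(X_1,M)\cdots s(X_r,M)\big).
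\end{equation}
Now cap \eqref{segreprod} with $c(TM|_X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Schwartz-MacPherson classes commute with cross products \cite{Kw}. So (i) is the identity $\Delta^!c^{SM}(Z)=c(N)\cap c^{SM}(X)$. By Remark \ref{known}(1), (T) implies (i), both for the $X_i$ and for closures of strata. The converse in (c) is Theorem \ref{SM} for the product stratification.

If (A) holds then $\Sigma=\emptyset$, and Theorem \ref{thm2} gives (ii). If (A) fails, the two sides of (ii) differ by $c(TM|_X)\cap\cD$, whose part of dimension $\dim\Sigma$ is $\sum m_Y[Y]$. When $M$ is compact K\"ahler this is non-zero in $H_*(M)$, by Remark \ref{gysin}(3). This proves (a). Finally, (ii) and (iii) are equivalent whenever (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Part (a) is Lemma \ref{exist}. Part (b) follows from Lemma \ref{product}, Proposition \ref{FJ} and the analogue of \eqref{twist} for $c^{FJ}$. Part (c) is the next example.
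\end{proof}

\begin{example}\label{seven}
Let $M=\PP^3\times\PP^1$, with affine coordinates $(x,y,z)$ and $t$. Let $o$ be the origin and put $\sigma=x+y+z$. Consider the matrix $\Theta$ and its ideal of maximal minors:
$$\Theta=\begin{pmatrix}x&0&0\\ y&y&0\\ 0&z&z(x-y)\\ t&0&\sigma\end{pmatrix},\qquad
I=\big(xyz(x-y),\ xy\sigma,\ xz\sigma,\ yz(\sigma+t(x-y))\big).$$
For fixed $t$, the zero set of $I$ is the cone over the points
$$(1:0:0),\ (0:1:0),\ (0:0:1),\ (1:0:-1),\ (1:-1:0),\ (1:1:-2),\ (0:1:t-1).$$
These are distinct for $|t|<1$. For $t=0$ the ideal defines them with their reduced structure in $\PP^2$. So $I$ has codimension two and is generically reduced. By the Hilbert-Burch theorem it is Cohen-Macaulay, hence reduced, and $\Theta$ is a presentation matrix of $I$.

Let $X_1\subset M$ be the closure of this surface and let $X_2=\PP^3\times\{0\}$. Over $|t|<1$, the surface $X_1$ is a union of seven smooth surfaces, any two of which meet exactly along the $t$-axis. The axis and its complements in these surfaces form a Whitney stratification there, and $t$ is a submersion on each stratum. So (T) holds. The intersection $X$ is a reduced union of seven concurrent lines.

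\vspace{0.2cm}\noindent\emph{The Fulton class.}
Let $U=\C^3\times\{|t|<1\}$. The space
$$\Omega=\Specan\Sym(I)=\{\lambda\Theta=0\}\subset U\times\C^4$$
is given by three equations, so its components have dimension at least $5$. Its fibres have dimension $2$ over the smooth part of $X_1$, dimension $3$ over the punctured axis, and dimension $4$ over $o$. Thus the part of $\Omega$ over $X_1$ has dimension $4$. Away from $X_1$, $\Omega$ is a line bundle. So $\Omega$ is an irreducible, generically reduced complete intersection, and hence it is reduced. Therefore $\Sym(I)$ is the Rees algebra of $I$, and $\ell_o(X_1)=4$. It follows that
$$\ell_o(X_1)+\ell_o(X_2)=5>4\ge\ell_o(X).$$
So (A) fails, and (ii) and (iii) fail by Theorem \ref{thm1}.

We can compute the error by applying Theorem \ref{segre} to $Z=X_1$ and $V=X_2$, since $s(X_2,M)=[X_2]$ and $s(X,M)=s(X,X_2)$. Here $\Sigma=\{o\}$, and the polar curve is $\{\lambda\Theta=0\}$ for a fixed general $\lambda$. Modulo $t$, its equations have the independent linear parts
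\begin{equation}\label{linear}
\lambda_1x+\lambda_2y,\qquad\lambda_2y+\lambda_3z,\qquad\lambda_4\sigma .
\end{equation}
By Remark \ref{polar}, the two sides of (ii) differ by exactly $[o]$.

\vspace{0.2cm}\noindent\emph{The Fulton-Johnson class.}
In the same way, (ii) for $c^{FJ}$ says that $s(\cN_XX_2)=\iota^!s(\cN_{X_1}M)$. Over $U$, the cone $\cN_{X_1}M$ is the Cartier divisor defined by $I$ in $\Omega$. Its components are:
\begin{itemize}
\item seven components which dominate the seven surfaces;
\item the space $\{o\}\times\C^4$;
\item the product of the axis with $\{\lambda_4=0\}$. This has multiplicity at least $3$, because $I\subset(x,y,z)^3$.
\end{itemize}
The second contributes zero to $\iota^!s(\cN_{X_1}M)$, since $X_2$ has trivial normal bundle. The others meet $\{t=0\}$ properly. They give the closures of the normal bundles of the seven punctured lines, plus an effective conical cycle over $o$ of some degree $b\ge3$.

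Since $t$ is not a zero divisor on $X_1$, the cone $\cN_XX_2$ is the restriction of $\cN_{X_1}M$ to $\{t=0\}$. Its components are the same seven closures and $\{o\}\times\C^4$. The latter has multiplicity one, by \eqref{linear}. Hence
$$s(\cN_XX_2)-\iota^!s(\cN_{X_1}M)=(1-b)[o]\ne0 .$$
Since (i) holds, (iii) fails for $c^{FJ}$ as well.
\end{example}

\begin{example}\label{normal}
Formulas (ii) and (iii) can also fail under (T) with $X_1$ normal and irreducible. Let $\Theta$ be a $5\times4$ matrix whose first four rows consist of general forms in $x_1,\ldots,x_4$ of degrees $(1,2,2,2)$. Let its last row be $(t,l_1,l_2,l_3)$, with general linear forms $l_j$.

Consider the hyperplane of $5\times4$ matrices whose $(5,1)$ entry is zero. It meets the variety of matrices of rank at most $3$ transversally at smooth points, except where the rank is at most $2$ or where the first column and the last row both vanish. These exceptions have codimension at least $5$ in the hyperplane. By Bertini's theorem, the maximal minors of $\Theta$ define a smooth curve in $\PP^3$ for $t=0$. So they define a smooth family of curves over a small disc $D$.

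Let $X_1\subset M=\PP^4\times D$ be the family of cones defined by these minors, and let $X_2=\PP^4\times\{0\}$. The threefold $X_1$ is connected, Cohen-Macaulay and smooth away from the axis, so it is normal and irreducible. Lift the real coordinate vector fields of $D$ to the family of links and extend them by homogeneity. We get vector fields tangent to $X_1$ which differ from constant ones by $O(|x|)$. So the Whitney conditions hold along the axis, and (T) holds.

The dimension count of Example \ref{seven} applies again. The components of $\{\lambda\Theta=0\}$ have dimension at least $6$, and its part over $X_1$ has dimension $5$. Hence $\ell_o(X_1)=5$ and $\Sigma=\{o\}$. By Theorem \ref{thm2}, the two sides of (ii) differ by a positive multiple of $[o]$. This is non-zero because $X$ is compact.
\end{example}

\begin{remark}
The following examples show the limits of Theorem \ref{thm1}.
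\begin{enumerate}
\item Part (c) needs the closures of the strata. Let $X_1\subset\PP^3$ be the union of a smooth quadric and a general line, and let $X_2$ be the tangent plane to the quadric at one of their common points. Then (T) fails. But $X$ and a general plane section of $X_1$ both have degree $2$ and Euler characteristic $3$, so (i) holds in $H_*(\PP^3)$.
\item The converse in $H_*(M)$ is false for general compact $M$. Let $X_1=X_2$ be a fibre of the elliptic Hopf surface $M=(\C^2\setminus0)/(z\sim2z)$. Then (A) fails, but both sides of (ii) vanish in $H_*(M)$.
\item For $c^{FJ}$ we prove only the sufficient condition of Theorem \ref{thm3}, and both implications in (a) are false for this class. Adding $b-1$ isolated points of $X_2$ to the surface of Example \ref{seven} restores the formula in $H_*(M)$, while (A) still fails. In the other direction, the ideals $(x^2,y^2,txy)$ and $(t)$ in $\C^3$ satisfy (A). Here $\cN_{X_1}M$ is generically reduced and supported on the product of the $t$-axis with $\C^3$. So the right side of the formula is one point, whereas $c^{FJ}(X)$ has degree $4$.
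\end{enumerate}
\end{remark}

\section{Applications}\label{sec3}

\subsection{When Whitney transversality suffices}

\begin{corollary}\label{few}
Suppose that each $X_i$ is either a local complete intersection, or is reduced of pure codimension $d_i$ and satisfies one of the following:
\begin{enumerate}
\item it has isolated singularities;
\item it is locally defined by $d_i+1$ equations;
\item it is normal and locally defined by $d_i+2$ equations.
\end{enumerate}
Then {\rm (T)} implies {\rm (i)--(iii)}. In particular this is so for all reduced pure-dimensional $X_i$ if $n\le3$, and for all normal pure-dimensional $X_i$ if $n\le4$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm3}, it is enough to show that $\cS_i$ is adapted in cases (1)--(3). Let $x\in S\in\cS_i$. If $X_i$ is smooth at $x$, then $\ell_x(X_i)=d_i\le\codim S$. Otherwise $S\subset\Sing(X_i)$, because the multiplicity is constant along Whitney strata \cite{Hir}. Then $\codim S$ is at least $n$, $d_i+1$ or $d_i+2$ respectively, and $\ell_x(X_i)$ is at most that number. In the last assertion, each $X_i$ is a hypersurface or has at most isolated singularities.
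\end{proof}

Examples \ref{seven} and \ref{normal} show that none of the bounds $d_i+1$, $d_i+2$, $3$ and $4$ can be raised. More generally, adaptedness is exactly the property that a stratification needs.

\begin{corollary}
Let $M$ be projective. A Whitney stratification $\cS_1$ of $X_1$ is adapted if and only if {\rm (iii)} holds for $(X_1,X_2)$ for every closed submanifold $X_2$ transversal to $\cS_1$.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{thm3}. Conversely, suppose that $\ell_x(X_1)>n-\dim S$ for some $x\in S\in\cS_1$. Let $X_2$ be the intersection of $\dim S$ general hyperplane sections through $x$. It is smooth and transversal to $S$ at $x$. By Bertini's theorem it is smooth and transversal to all the strata away from $x$. Since $\ell_x(X_1)+\ell_x(X_2)>n$, condition (A) fails. So (iii) fails, by Theorem \ref{thm1}(b).
\end{proof}

\subsection{A Kleiman-Bertini type theorem}
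Splayed subspaces satisfy (A), by Lemma \ref{product}. A subspace and a general very ample divisor satisfy (A), by Theorem \ref{thm3} and Bertini's theorem. So Theorem \ref{thm1} contains both results of \cite{AF} on Fulton classes. Splayedness can fail for a general hyperplane, as shown in \cite[\S1]{AF}, but (A) always holds in general position.

\begin{corollary}\label{bertini}
Let a connected algebraic group act transitively on a projective manifold $M$, and let $X_1,\ldots,X_r$ be closed subschemes. For general elements $g_i$ of the group, the translates $g_iX_i$ satisfy {\rm (A)}. They satisfy {\rm (i)--(iii)}, both for $c^F$ and for $c^{FJ}$.
\end{corollary}

\begin{proof}
Choose strongly adapted Whitney stratifications. They are finite and algebraic, since $M$ is projective. Apply Kleiman's theorem \cite{Kl} in $M^r$ to the diagonal and the products of strata. It shows that general translates satisfy (T). Now use Theorem \ref{thm3}(b).
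\end{proof}

\subsection{A numerical criterion}

\begin{corollary}\label{number}
Let $M$ be a connected projective manifold with $TM$ globally generated, and let $\cI_i$ be the ideal of $X_i$. Let $L=L_0\otimes L_1$ be a product of line bundles, where $L_1$ is ample, and $L_0$ and all the $\cI_i\otimes L_0$ are globally generated. Then
$$\int c(L)^{n+1}\cap s(X,M)\ \ge\ \int c(L)^{n+1}\cap\big(s(X_1,M)\cdots s(X_r,M)\big).$$
Equality holds if and only if {\rm (A)} holds, that is, if and only if {\rm (ii)} holds.
\end{corollary}

\begin{proof}
We use the notation of the proof of Theorem \ref{segre}, with $V$ the diagonal. All the spaces there are now algebraic. Since $N$ is globally generated, $\Delta^![B]$ is represented by a non-negative cycle on $B_V$ \cite[Theorem 12.2]{Ful}. The variety $B'$ occurs in this cycle with coefficient one, and the other components lie in $F$ by \eqref{split}. So $R$ is represented by a non-negative cycle on $F$. If (A) fails then $\cD\ne0$, so this cycle is not zero.

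The sections of $L_0$ and of the $\cI_i\otimes L_0$ embed $E_V$ in a product $M\times\PP^a$, with $\xi+p^*c_1(L_0)$ the pull-back of the hyperplane class. Hence $\eta=\xi+p^*c_1(L)$ is ample on $E_V$. We have $p_*R=0$ for dimension reasons. So \eqref{D} gives
$$\int\eta^{n+1}\cap R=\sum_{j=1}^{n+1}\binom{n+1}{j}\int c_1(L)^{n+1-j}\cap p_*(\xi^j\cap R)=\int c(L)^{n+1}\cap\cD .$$
The left side is zero if (A) holds and positive otherwise. The result follows from \eqref{segreprod} and Theorem \ref{thm1}(a).
\end{proof}

For instance, if the $X_i\subset\PP^n$ are cut out by forms of degree less than $d$, one can take $L=\cO(d)$.

\begin{thebibliography}{99}

\bibitem{AF} P. Aluffi and E. Faber, \emph{Chern classes of splayed intersections}, Canad. J. Math. 67 (2015), 1201--1218.

\bibitem{BLSS} J.-P. Brasselet, D. Lehmann, J. Seade and T. Suwa, \emph{Milnor classes of local complete intersections}, Trans. Amer. Math. Soc. 354 (2002), 1351--1371.

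\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, Cambridge University Press, 1993.

\bibitem{CMS} R. Callejas-Bedregal, M. F. Z. Morgado and J. Seade, \emph{On the Chern classes of singular complete intersections}, arXiv:1909.01117.

\bibitem{CC} Y. Cid-Ruiz and S. D. Cutkosky, \emph{Intersection product formulas and integral dependence}, arXiv:2611.06370.

\bibitem{Ful} W. Fulton, \emph{Intersection theory}, Springer, 1984.

\bibitem{FJ} W. Fulton and K. Johnson, \emph{Canonical classes on singular varieties}, Manuscripta Math. 32 (1980), 381--389.

\bibitem{GG} T. Gaffney and R. Gassler, \emph{Segre numbers and hypersurface singularities}, J. Algebraic Geom. 8 (1999), 695--736.

\bibitem{Hir} H. Hironaka, \emph{Normal cones in analytic Whitney stratifications}, Publ. Math. IH\'ES 36 (1969), 127--138.

\bibitem{Kl} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

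\bibitem{Kw} M. Kwieci\'nski, \emph{Formule du produit pour les classes caract\'eristiques de Chern-Schwartz-MacPherson et homologie d'intersection}, C. R. Acad. Sci. Paris 314 (1992), 625--628.

\bibitem{Loo} E. Looijenga, \emph{Isolated singular points on complete intersections}, Cambridge University Press, 1984.

\bibitem{Mac} R. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. 100 (1974), 423--432.

\bibitem{Sche} G. Scheja, \emph{Fortsetzungss\"atze der komplex-analytischen Cohomologie und ihre algebraische Charakterisierung}, Math. Ann. 157 (1964), 75--94.

\bibitem{Sch1} J. Sch\"urmann, \emph{A generalized Verdier-type Riemann-Roch theorem for Chern-Schwartz-MacPherson classes}, arXiv:math/0202175.

\bibitem{Sch2} J. Sch\"urmann, \emph{Topology of singular spaces and constructible sheaves}, Birkh\"auser, 2003.

\bibitem{Sch3} J. Sch\"urmann, \emph{Chern classes and transversality for singular spaces}, in: Singularities in geometry, topology, foliations and dynamics, Birkh\"auser, 2017; arXiv:1510.01986.

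\bibitem{Te} B. Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque 7--8 (1973), 285--362.

\end{thebibliography}

\end{document}
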